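# A tight art gallery theorem in three dimensions, for guards and for k-modems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct polyhedra with $n$ vertices, homeomorphic to a ball, that require $\Omega(n^2)$ point guards. This improves Seidel's $\Omega(n^{3/2})$ bound, published in 1987, and matches the known upper bound. More generally, we determine up to a constant factor the worst-case number of $k$-modems (guards that see through $k$ walls) for polyhedra with $n$ triangular walls. It is $\Theta(1+n^2/(k+1)^2)$ for all $n$ and $k$. In dimension $r(r+1)/2$ we prove a lower bound of $\Omega(n^r)$, both for guards and for binary space partitions.

## 1. Introduction

Chvátal [5] proved that $\lfloor n/3\rfloor$ guards always suffice, and are sometimes needed, for a simple $n$-gon. Aichholzer et al. [1], motivated by wireless coverage of buildings, asked the same question for *$k$-modems*, whose signal passes through $k$ walls. They found the exact answer $\lceil (n-2)/(2k+3)\rceil$ for monotone polygons. Duque and Hidalgo-Toscano [7] proved an $O(n/k)$ upper bound for all simple polygons. So the order of growth is known in the plane.

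In three dimensions the order of growth was not known even for ordinary guards, the case $k=0$. We determine it for every $k$.

### Definitions

A *polyhedron* $P\subset\mathbb R^d$ is a compact connected $d$-manifold whose boundary is a finite geometric simplicial complex. The $(d-1)$-simplices of this complex are its *walls*. In $\mathbb R^3$, a polyhedron homeomorphic to a ball with $v$ vertices has $2v-4$ walls.

A guard at $g\in P$ sees $p\in P$ if the segment $gp$ lies in $P$. A $k$-modem at $g\in P$ illuminates $p$ if $gp$ crosses at most $k$ walls. Guards and modems may be placed anywhere in $P$. Let $G_d(n,k)$ be the least number of $k$-modems that suffices for every polyhedron in $\mathbb R^d$ with at most $n$ walls.

The results do not depend on how grazing contacts are counted. In our upper bound, the modems are interior points and the open segment $gp$ meets at most $k$ closed walls. In our lower bounds, we regard $p$ as hidden from $g$ only when $gp$ leaves $P$ at least $k+1$ separate times.

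### Previous results

- **Lower bound.** Seidel constructed polyhedra with $n$ vertices that need $\Omega(n^{3/2})$ guards; see O'Rourke [8, §10.2]. This is the bound quoted in later work [13, §3.3], [14], and I know of no improvement. Seidel's polyhedra are orthogonal, and Paterson and Yao [10] showed that his bound is tight for orthogonal polyhedra.
- **Upper bound.** Chazelle [3] showed that every polyhedron can be cut into $O(n^2)$ convex pieces, so $O(n^2)$ guards suffice. He also showed that $\Omega(n^2)$ convex pieces may be needed. That gives no lower bound for guards, since one guard can see many convex pieces.
- **Higher dimensions.** For $d\ge3$, any $n$ simplices of dimension $d-1$ with disjoint relative interiors have a binary space partition of size $O(n^{d-1})$ [9]. Hence $G_d(n,0)=O(n^{d-1})$. See [12] for a survey. I know of no earlier superquadratic lower bound for either quantity.

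### New results

**Theorem 1.** For all integers $m\ge1$ and $k\ge 0$ there is a polyhedron in $\mathbb R^3$, homeomorphic to a ball and with $208m(k+1)+8$ vertices, that requires at least $m^2/2$ $k$-modems. In particular, some polyhedron with $208m+8$ vertices requires at least $m^2/2$ guards.

**Theorem 2.** For all $n\ge4$ and $k\ge0$, with absolute implied constants,
$$G_3(n,k)=\Theta\!\left(1+\frac{n^2}{(k+1)^2}\right).$$
In particular, the answer to the three-dimensional art gallery problem is $\Theta(n^2)$.

**Theorem 3.** Fix $r\ge2$ and $d\ge r(r+1)/2$.

(a) $G_d(n,k)=\Omega\big((n/(k+1))^r\big)$.

(b) There are sets of at most $n$ simplices of dimension $d-1$ in $\mathbb R^d$, with disjoint relative interiors, for which every binary space partition has $\Omega(n^r)$ cells.

The lower bounds are the new contribution. The upper bound in Theorem 2 uses a cutting for non-crossing triangles, a known kind of result (see [6, 11]). We derive the version we need in Section 3.

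### The idea

Like Seidel, we use many *witness points* of which any one guard sees only a few. Like Chazelle [3], we use the saddle $z=xy$. The function
$$t(x,y,z)=z-xy$$
is affine on every plane $x=\text{const}$ and on every plane $y=\text{const}$. Flat plates in these two directions can therefore be kept disjoint by confining them to different ranges of $t$.

The witnesses lie on the saddle, near the points of an $m\times m$ grid. The new ingredient is a system of $O(m)$ plates, in three ranges of $|t|$ at very different scales. It forces every sight line from a witness either to stay above or below one grid square, or to keep its $x$-coordinate almost exactly constant. A slight shear of the grid gives all witnesses different $x$-coordinates. A guard then sees at most one witness in each of the two ways.

To pass from guards to $k$-modems we replicate walls, as in the planar constructions of [1, 2].

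## 2. The lower bound in three dimensions

### 2.1 Witnesses and plates

Put $M=m+1$ and
$$\varepsilon=\frac1{20000M^2},\qquad \tau=\varepsilon^3,\quad u=\varepsilon^4,\quad \eta=\varepsilon^{10},\quad \delta=\varepsilon^{11},\quad h=\varepsilon^{12}.$$
Define two boxes:
$$B=[0,M]^2\times[-M^2,\,2M^2],\qquad B^-=\left[0,M-\tfrac1{10}\right]^2\times\left[-M^2+\tfrac1{10},\,2M^2-\tfrac1{10}\right].$$

For $1\le i,j\le m$, the witness $p_{ij}$ is the point with
$$x=i+j\delta,\qquad y=j,\qquad t=0 .$$
Note that $0<j\delta\le\eta$. The $x$-coordinates of distinct witnesses differ by at least $\delta$. Every witness lies in $B$, at distance at least $1-\eta$ from $\partial B$.

For a shift $\theta\in[0,\eta]$ we define a family $\mathcal F_\theta$ of *plates*. A plate is the set of points of $B^-$ that lie in one of the planes below and have $t$ in one of the corresponding intervals. The indices $i,j$ run over $1,\dots,m$.

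| Type | Plane | Offsets $\sigma$ | Interval for $t$ |
|---|---|---|---|
| I | $x=i+\theta\pm\sigma$ | $2\eta$ | $[-h,h]$ |
| II | $y=j+\theta\pm\sigma$ | $u,\ 3u,\ \frac18,\ \frac38$ | $[2h,\tau]$ or $[-\tau,-2h]$ |
| III | $x=i+\theta\pm\sigma$ | $\frac18,\ \frac38$ | $[2\tau,\infty)$ or $(-\infty,-2\tau]$ |

There are $2m+16m+8m=26m$ plates. Since $t$ is affine on each listed plane, each plate is a convex quadrilateral: a parallelogram for types I and II, and a trapezoid for type III. For ordinary guards only $\theta=0$ is needed.

A segment *pierces* a plate if it crosses the plate transversally at a point in the relative interior of both.

### 2.2 Sight lines

For a polynomial $f(s)=\alpha s+\beta s^2$, write $\|f\|=|\alpha|+|\beta|$. Then $|f(s)|\le\|f\|\,s$ for $0\le s\le1$.

**Lemma 4.** Suppose $0<2s_1\le s_2\le1$ and $|f(s_1)|,|f(s_2)|\le E$. Then $\|f\|\le5E/s_1^2$.

*Proof.* Both $|\alpha+\beta s_1|$ and $|\alpha+\beta s_2|$ are at most $E/s_1$. Since $s_2-s_1\ge s_1$, subtracting gives $|\beta|\le2E/s_1^2$. Hence $|\alpha|\le E/s_1+|\beta|s_1\le3E/s_1^2$. ∎

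**Lemma 5.** Let $g\in B$, let $p=p_{ij}$, and write $g-p=(a,b,c)$. Suppose that, for some $\theta\in[0,\eta]$, the segment $pg$ pierces no plate of $\mathcal F_\theta$. Then
$$|a|<\delta/2\qquad\text{or}\qquad \max(|a|,|b|)<1/2. \tag{1}$$

*Proof.* Let $f(s)=t\big(p+s(g-p)\big)$. Since $t(p)=0$,
$$f(s)=\big(t(g)+ab\big)s-ab\,s^2 .$$
We have $|a|,|b|\le M$ and $|t(g)|\le2M^2$, so
$$|ab|\le\|f\|\le4M^2. \tag{2}$$

*Crossing parameters.* Suppose $|a|\ge\frac12$, and let $2\eta\le\sigma\le\frac38$. The ray from $p$ through $g$ crosses the plane $x=i+\theta+\operatorname{sgn}(a)\,\sigma$ at the parameter
$$s(\sigma)=\frac{\sigma+\xi}{|a|},\qquad\text{where }\xi=\operatorname{sgn}(a)(\theta-j\delta),\quad|\xi|\le\eta .$$
Therefore
$$\frac{\sigma}{2M}\le s(\sigma)\le3\sigma\qquad\text{and}\qquad s(\sigma)<\frac45. \tag{3}$$

By convexity of $B$, the crossing point is at distance at least $(1-\eta)/5>1/10$ from $\partial B$. It is thus interior to $B^-$. So the segment pierces a plate in this plane whenever $f(s(\sigma))$ is interior to that plate's interval.

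If also $\sigma\le\frac18$, then $s(3\sigma)\ge2s(\sigma)$, because $\sigma\ge\xi$. Lemma 4 and (3) give
$$|f(s(\sigma))|,\ |f(s(3\sigma))|\le E\quad\Longrightarrow\quad\|f\|\le\frac{20M^2E}{\sigma^2}. \tag{4}$$

When $|b|\ge\frac12$, the same statements hold for the planes $y=j+\theta+\operatorname{sgn}(b)\,\sigma$, with $|b|$ in place of $|a|$ and $\xi=\operatorname{sgn}(b)\,\theta$.

*Step 1: $|a|<\frac12$.* Suppose not. No type III plate is pierced, so $|f|\le2\tau$ at $s(\frac18)$ and $s(\frac38)$. By (4), $\|f\|\le2560M^2\tau$. By (3),
$$|f(s(2\eta))|\le 2560M^2\tau\cdot6\eta<\tau\eta/\varepsilon=h .$$
So a type I plate is pierced, a contradiction.

*Step 2: if $|b|\ge\frac12$, then $|a|<\delta/2$.* Now $s(\sigma)$ refers to the planes $y=\text{const}$. No type II plate is pierced. So at each of the four type II offsets, $|f|<\tau$ implies $|f|\le2h$.

By (2) and (3), at $s(u)$ and $s(3u)$ we have
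$$|f|\le36M^2u<u/\varepsilon=\tau .$$
Hence $|f|\le2h$ at both parameters, and (4) gives
$$\|f\|\le\frac{40M^2h}{u^2}<\frac{h}{\varepsilon u^2}=\tau .$$
It follows that $|f|<\tau$, and therefore $|f|\le 2h$, at $s(\frac18)$ and $s(\frac38)$. Applying (4) again gives $\|f\|\le2560M^2h$. By (2),
$$|a|\le2|ab|\le5120M^2h<\frac h{2\varepsilon}=\frac\delta2 .$$

The two steps prove (1). ∎

**Corollary 6.** For every $g\in B$, all but at most two witnesses $p$ have the following property: for every $\theta\in[0,\eta]$, the segment $pg$ pierces a plate of $\mathcal F_\theta$.

*Proof.* Condition (1) does not involve $\theta$, so it suffices to count the witnesses that satisfy it. At most one satisfies $|a|<\delta/2$, because the $x$-coordinates are $\delta$-separated.

Suppose $p_{ij}$ and $p_{i'j'}$ both satisfy the second alternative. Comparing $y$-coordinates gives $|j-j'|<1$, so $j=j'$. Comparing $x$-coordinates then gives $|i-i'|<1$, so $i=i'$. ∎

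### 2.3 Proof of Theorem 1

Take the $k+1$ families $\mathcal F_\theta$ with $\theta=l\eta/(k+1)$, for $l=0,\dots,k$. Thicken each plate into a prism by moving it up to a distance
$$\gamma=\frac{h}{10M(k+1)}$$
to either side, perpendicular to its plane. Such a move changes $t$ by at most $M\gamma\le h/10$.

The $26m(k+1)$ prisms are pairwise disjoint. Prisms of different types have disjoint ranges of $|t|$. Two prisms of the same type either have opposite signs of $t$, or come from parallel planes at least $\eta/(k+1)>2\gamma$ apart.

No prism contains a witness. Indeed, a witness has $t=0$ and is at distance at least $\eta$ from every type I plane.

Let $P$ be the closure of $B$ minus the prisms. Each prism meets $\partial B$ in exactly one of its own faces. This face is a rectangle inside the side $y=0$ of $B$ for types I and III, and inside the side $x=0$ for type II. Thus $P$ is a box with disjoint convex dents, and it is homeomorphic to a ball. The box and each prism contribute eight vertices, for a total of $208m(k+1)+8$.

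Let $g\in P$. By Corollary 6, for all but at most two witnesses $p$, the segment $gp$ passes through the interiors of at least $k+1$ disjoint prisms, one from each family. It therefore leaves $P$ at least $k+1$ separate times. So each $k$-modem illuminates at most two of the $m^2$ witnesses. ∎

This polyhedron has $416m(k+1)+12$ walls. Taking $m=\lfloor (n-12)/(416(k+1))\rfloor$ proves the lower bound in Theorem 2. If this $m$ is less than 1, the trivial bound $G_3(n,k)\ge1$ suffices.

## 3. The upper bound

We use Chazelle's hierarchical cuttings.

**Theorem (Chazelle [4]).** There are constants $C$ and $\rho>1$ with the following property. Given $N$ lines in the plane, an open square $Q$, and $1\le R\le N$, put $L=\lceil\log_\rho R\rceil$. Then there are families $\Xi_0=\{Q\},\Xi_1,\dots,\Xi_L$ such that:

- $\Xi_l$ consists of at most $C\rho^{2l}$ disjoint open convex subsets of $Q$ whose closures cover $Q$;
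- each cell of $\Xi_l$ meets at most $N/\rho^l$ of the lines;
- for $l\ge1$, each cell of $\Xi_l$ lies in a cell of $\Xi_{l-1}$, its *parent*.

This is the usual statement with the cells intersected with $Q$. Repeated lines and other degeneracies are allowed: perturb the lines, pass to a convergent subsequence of the resulting families, and discard limit cells with empty interior.

**Lemma 7.** Let $P\subset\mathbb R^3$ have $n$ walls, and let $k\ge0$. Then $P$ is covered by the closures of $O(1+n^2/(k+1)^2)$ open convex sets, each meeting at most $k$ walls.

*Proof.* The case $k\ge n$ is trivial. The case $k=0$ follows from $k=1$ by splitting each set along the plane of the wall it meets, if any. So assume $1\le k<n$.

Rotate so that no wall is vertical. Project the three sides of each wall to the $xy$-plane and extend them to lines. Apply Chazelle's theorem to these $N=3n$ lines, with $R=3n/k$ and a square $Q$ containing the projection of $P$.

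*Rooms.* Let $\Delta\in\Xi_l$. Call a wall *short* for $\Delta$ if one of its three lines meets $\Delta$. Any other wall that meets $\Delta\times\mathbb R$ *spans* this prism, meaning that $\Delta$ lies in the interior of the wall's projection. Over $\Delta$, a spanning wall is disjoint from every other wall.

The spanning walls therefore cut the prism into a vertical stack of open convex *rooms*. A short wall meets the prism in a convex set that avoids the spanning walls, so it meets at most one room. Writing $w(A)$ for the number of walls meeting a room $A$, we get
$$\sum_{A\text{ a room of }\Delta}w(A)\le\frac{3n}{\rho^l}. \tag{5}$$
Call $A$ *heavy* if $w(A)>k$. The single room at level 0 is heavy and contains $P$. By (5), no room at level $L$ is heavy.

*Subdividing a heavy room.* Let $A$ be a heavy room of $\Delta$, and let $\Delta'$ be a child of $\Delta$. The part of $A$ over $\Delta'$ consists of consecutive rooms $A_0,\dots,A_s$ of $\Delta'$ and the $s$ pieces of walls between them. All walls involved meet $A$, so
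$$\sum_{i=0}^s\big(w(A_i)+1\big)\le w(A)+1 .$$

Give $A_i$ the weight $w(A_i)+1$. Start with each room as its own block, and merge adjacent blocks as long as the merged weight is at most $k+1$. At the end, any two adjacent blocks have total weight greater than $k+1$. Since $w(A)>k$, the number of blocks is at most
$$\frac{2(w(A)+1)}{k+1}+1\le\frac{3w(A)}k .$$

Some blocks may be single heavy rooms of $\Delta'$. Every other block, together with the pieces of walls between its rooms, is an open convex set that meets at most $k$ walls. Output these sets.

*Counting.* Do this for every heavy room at every level. By downward induction on the level, each heavy room is covered by closures of output sets. Hence so is $P$. By (5), the number of output sets is at most
$$\sum_{l=1}^L C\rho^{2l}\cdot\frac3k\cdot\frac{3n}{\rho^{l-1}}=O\!\left(\frac{n\rho^L}k\right)=O\!\left(\frac{n^2}{k^2}\right).\qquad∎$$

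**Proof of Theorem 2.** Keep those sets from Lemma 7 that meet the interior of $P$. Their closures still cover $P$, because $P$ is the closure of its interior. In each such set $U$, place a modem at an interior point $g$ of $P$. For every $p\in\overline U$, the open segment $gp$ lies in $U$, so it meets at most $k$ walls. This proves the upper bound. The lower bound was proved in Section 2.3. ∎

## 4. Higher dimensions

We now use $r$ families of parallel plates, with one saddle for each pair of families. A sight line hits a plate only when $r-1$ saddle functions take suitable values at the same point. The Chinese remainder theorem will guarantee that this happens. Implied constants in this section depend only on $r$ and $d$.

### 4.1 Construction

Use coordinates $x_1,\dots,x_r$, one coordinate $z_{ij}=z_{ji}$ for each unordered pair $i\ne j$, and $d-r(r+1)/2$ spare coordinates. Put
$$t_{ij}=t_{ji}=z_{ij}-x_ix_j .$$

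Choose distinct primes $\pi_{ij}=\pi_{ji}\ge7$, one for each unordered pair, and let $\Pi$ be their product. For an integer $q\ge100$, set
$$L=r\Pi,\qquad D=3L+r+5,\qquad\eta=q^{-L-1},\qquad\delta=\eta\,q^{-r}.$$
The numbers $L$ and $D$ do not depend on $q$.

Let $B$ be the box in which $x_i\in[0,q+1]$, $z_{ij}\in[0,(q+1)^2]$, and the spare coordinates lie in $[0,2]$. Let $B^-$ consist of the points of $B$ at distance at least $\frac14$ from $\partial B$.

**Witnesses.** Give the vectors $v\in\{1,\dots,q\}^r$ distinct labels $\lambda(v)\in\{0,\dots,q^r-1\}$. The witness $p_v$ has
$$x_i=v_i+\lambda(v)\delta\quad\text{for all }i,\qquad t_{ij}=0\quad\text{for all }i\neq j,$$
and its spare coordinates equal 1. Each witness lies in $B$, at distance more than $\frac12$ from $\partial B$. Two distinct witnesses differ by at least $\delta$ in *every* coordinate $x_i$.

**Plates.** For an ordered pair $i\ne j$, let $c_{ij}=0$ if $i<j$ and $c_{ij}=3$ if $i>j$. Define
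$$T_{ij}=\bigcup_{\substack{e\in\mathbb Z,\ |e|\le D\\ e\equiv c_{ij}\ (\mathrm{mod}\ \pi_{ij})}}\big\{t\in\mathbb R:\ q^{-e-1}\le|t|\le q^{-e+1}\big\}.$$
This is a union of $O(1)$ disjoint closed intervals, and it does not contain 0. An exponent $e$ used in $T_{ij}$ differs by at least 3 from any used in $T_{ji}$. Hence $T_{ij}\cap T_{ji}=\emptyset$.

For $\theta\in[0,\eta]$, a plate of *type $i$* in the family $\mathcal F_\theta$ is a $(d-1)$-dimensional set of the form
$$B^-\cap\{x_i=w+\theta\pm q^{-l}\}\cap\bigcap_{j\ne i}\{t_{ij}\in I_j\}.$$
Here $w\in\{1,\dots,q\}$, $l\in\{1,\dots,L\}$, and $I_j$ is one of the intervals of $T_{ij}$.

There are $O(q)$ plates in $\mathcal F_\theta$. Each $t_{ij}$ is affine on a hyperplane $x_i=\text{const}$, so each plate is a convex polytope with $O(1)$ faces. No plate contains a witness.

The plates are pairwise disjoint, even across different values of $\theta$. Plates of different types $i,j$ have disjoint ranges of $t_{ij}$. Plates of the same type lie in different parallel hyperplanes or use different intervals.

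### 4.2 Sight lines

**Lemma 8.** Let $g\in B$, let $p=p_v$, and put $a_j=x_j(g)-x_j(p)$. Suppose that $|a_i|\ge\frac13$ for some $i$, and that $|a_j|\ge\delta/2$ for every $j$. Then, for every $\theta\in[0,\eta]$, the segment $pg$ pierces a plate of $\mathcal F_\theta$.

*Proof.* For $1\le l\le L$, the segment crosses the hyperplane $x_i=v_i+\theta+\operatorname{sgn}(a_i)\,q^{-l}$ at a parameter
$$s_l=\frac{q^{-l}+\xi}{|a_i|},\qquad|\xi|\le\eta .$$
Thus $s_l$ is within a factor 2 of $q^{-l}/|a_i|$. It follows that $s_{l+1}<s_l/4$ and $s_l\le6/q$. In particular, all these crossing points are interior to $B^-$.

For $j\ne i$, the restriction of $t_{ij}$ to the segment vanishes at $s=0$ and has quadratic coefficient $-a_ia_j\ne0$. So it has the form
$$f_j(s)=-a_ia_j\,s\,(s-\zeta_j),\qquad\zeta_j\in\mathbb R .$$
It suffices to find one $l$ such that $f_j(s_l)$ is interior to $T_{ij}$ for every $j\ne i$.

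*A run on which each $f_j$ behaves like a monomial.* Let $l_j$ be the first index with $s_{l_j}\le2|\zeta_j|$, or $L$ if there is none.

- For $l<l_j$ we have $s_l>2|\zeta_j|$, so $|s_l-\zeta_j|$ is within a factor 2 of $s_l$.
- For $l>l_j$ we have $s_l<|\zeta_j|/2$, so $|s_l-\zeta_j|$ is within a factor 2 of $|\zeta_j|$.

In both cases $|s_l-\zeta_j|\ge s_l/2$.

Delete the at most $r-1$ indices $l_j$ from $\{1,\dots,r\Pi\}$. What remains contains a run $J$ of $\Pi$ consecutive integers. For each $j\neq i$, the run lies entirely on one side of $l_j$. So there are $A_j>0$ and $\kappa_j\in\{1,2\}$ such that, for all $l\in J$, the value $|f_j(s_l)|$ is within a factor 8 of $A_jq^{-\kappa_jl}$.

Choose an integer $b_j$ such that $A_j$ is within a factor $\sqrt q$ of $q^{-b_j}$, and put $e_j(l)=b_j+\kappa_jl$. Since $8<\sqrt q$,
$$q^{-e_j(l)-1}<|f_j(s_l)|<q^{-e_j(l)+1}\qquad(l\in J). \tag{6}$$

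*The exponents are in range.* On $B$ we have $|t_{ij}|\le(q+1)^2<q^3$. In the other direction, for $l\in J$,
$$|f_j(s_l)|\ge\frac13\cdot\frac\delta2\cdot\frac{s_l^2}2\ge\frac{\delta\,q^{-2L}}{48(q+1)^2}\ge q^{-3L-r-4}.$$
Together with (6), these bounds give $|e_j(l)|\le D$.

*Choosing $l$.* The primes $\pi_{ij}$ with $j\ne i$ are distinct and odd, so each $\kappa_j$ is invertible modulo $\pi_{ij}$. By the Chinese remainder theorem, some $l\in J$ satisfies
$$e_j(l)\equiv c_{ij}\pmod{\pi_{ij}}\qquad\text{for all }j\ne i .$$
For this $l$, (6) shows that every $f_j(s_l)$ is interior to $T_{ij}$. ∎

For a fixed $g\in B$, **at most $r+1$ witnesses fail the hypothesis of Lemma 8.** For each $j$, at most one witness has $|a_j|<\delta/2$. Also, at most one witness has $|a_i|<\frac13$ for all $i$, since two such witnesses $p_v,p_{v'}$ would satisfy $|v_i-v_i'|<\frac23+\eta<1$ for all $i$.

### 4.3 Proof of Theorem 3

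(a) Take the families $\mathcal F_\theta$ for $k+1$ distinct values of $\theta$. Thicken the plates into prisms so thin that they remain pairwise disjoint, lie in the interior of $B$, and miss the witnesses. Removing their interiors from $B$ gives a polyhedron with $O(q(k+1))$ walls.

By Lemma 8, a $k$-modem illuminates at most $r+1$ of the $q^r$ witnesses. So at least $q^r/(r+1)$ modems are needed. Take $q$ proportional to $n/(k+1)$. When this ratio is too small to allow $q\ge100$, the bound is trivial.

(b) A binary space partition splits space recursively by hyperplanes until no open cell meets an input simplex. (Stopping when each cell meets at most one simplex saves at most a factor of 2.) Triangulate the plates of $\mathcal F_0$. This gives $O(q)$ simplices with disjoint relative interiors.

Let $U$ be an open cell of a binary space partition for these simplices, and suppose $\overline U$ contains a witness. Choose $g\in U\cap B$. Since $U$ is convex, the open segment from $g$ to any witness in $\overline U$ lies in $U$ and so meets no plate. By Lemma 8, $\overline U$ contains at most $r+1$ witnesses. There are therefore at least $q^r/(r+1)$ cells. Take $q$ proportional to $n$. ∎

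## 5. What remains open

Theorem 2 determines the order of growth in three dimensions, but not the constant. The constant for $k$-modems in general planar polygons also remains open. For $d\ge4$, the exponent of $G_d(n,0)$ now lies between $\lfloor(\sqrt{8d+1}-1)/2\rfloor$ and $d-1$. Our lower bound becomes superquadratic at $d=6$, and we do not know whether more than quadratically many guards can be needed in dimensions 4 and 5.
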